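# Moving one peakon at a time: a short proof of existence and continuity for the multipeakon Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieślak, Siemianowski and Święch proved that the value function of the $N$-peakon control problem is a continuous viscosity solution of its Hamilton–Jacobi equation when $N=2$, and a lower semicontinuous, possibly discontinuous, solution when $N\ge3$. We give a short, self-contained proof that it is a continuous viscosity solution for every $N$. The key fact is that one particle can be moved a small distance $h$, with all the others held still, along a path of control length $O(\sqrt h)$. In a separate section we prove that the solution is unique for all times.

## 1. Introduction

Think of $x\in\mathbb R^N$ as the positions of $N$ particles on a line, and put

$$E(x)=\big(e^{-|x_i-x_j|}\big)_{i,j=1}^N,\qquad H(x,p)=\tfrac12E(x)p\cdot p .$$

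This is the Hamiltonian of the Camassa–Holm multipeakons. Given a bounded continuous $g:\mathbb R^N\to\mathbb R$, we study

$$u_t+H(x,\nabla u)=0,\qquad u(\cdot,0)=g. \tag{1}$$

An upper semicontinuous function $w$ is a *subsolution* if, for every $\varphi\in C^1$, we have $\varphi_t+H(x,\nabla\varphi)\le0$ at each local maximum of $w-\varphi$ with $t>0$. A lower semicontinuous function is a *supersolution* if the opposite inequality holds at local minima. A *viscosity solution* of (1) is a bounded continuous function that has both properties and equals $g$ at $t=0$.

The matrix $E(x)$ is the Gram matrix in $L^2(\mathbb R)$ of the functions $s\mapsto\sqrt2\,e^{x_i-s}\mathbf 1_{s>x_i}$. It is therefore positive semidefinite, with trace $N$. Its symmetric square root $\sigma(x)=\sqrt{E(x)}$ is continuous in $x$ and satisfies $\|\sigma\|\le\sqrt N$. The difficulty is that $\sigma$ is neither invertible nor Lipschitz where two particles coincide.

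A *path of duration $t$* is an absolutely continuous curve $\gamma:[0,t]\to\mathbb R^N$, together with a control $\alpha\in L^2((0,t);\mathbb R^N)$, such that $\dot\gamma=\sigma(\gamma)\alpha$ a.e. Its *energy* is $\int_0^t|\alpha|^2$. The value function is

$$u(x,t)=\inf\Big\{\tfrac12\int_0^t|\alpha|^2\,ds+g(\gamma(t))\ :\ (\gamma,\alpha)\text{ a path of duration }t,\ \gamma(0)=x\Big\}.$$

The paper [1] works with $v(x,t)=u(x,T-t)$ and the equivalent terminal value problem.

### Previous results

The main theorem of Cieślak, Siemianowski and Święch [1, Theorem 4.4, with Theorems 3.3 and 3.5] states the following.

- For $N=2$, $u$ is a continuous viscosity solution of (1), and $\|u\|_\infty\le\|g\|_\infty$.
- For $N\ge3$, $u$ is lower semicontinuous and is a discontinuous viscosity solution. That is, its upper and lower semicontinuous envelopes are a subsolution and a supersolution, with initial values $\le g$ and $\ge g$ respectively.

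For bounded Lipschitz $g$, Cieślak and Siemianowski [2] showed that $u$ is Lipschitz in $t$ for every $N$, and $\frac12$-Hölder in $x$ for $N=2$. They rely on [1] for the viscosity property. Cieślak and Wakui [3] treat a one-dimensional model.

Uniqueness was known for Lipschitz $g$ and short times [1, Theorem 5.3]. That separate result concerns general Lipschitz matrices, and we do not reprove it in that generality. Continuity for $N\ge3$ and global uniqueness are left open in [1, 2], and I know of no later solution.

### What is new

**Theorem A.** *Let $N\ge1$ and let $g$ be bounded and continuous. Then $u$ is continuous on $\mathbb R^N\times[0,\infty)$, satisfies $\inf g\le u(x,t)\le g(x)$, and is a viscosity solution of (1). Moreover, for each $\tau>0$ there is $C$ such that*

$$|u(x,t)-u(y,s)|\le C\big(|x-y|^{1/2}+|t-s|\big)\qquad(x,y\in\mathbb R^N,\ s,t\ge\tau). \tag{2}$$

*If $g$ is also Lipschitz, then (2) holds with $\tau=0$.*

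A continuous function equals its envelopes, so Theorem A contains both parts of the main theorem of [1]. It also extends the estimate of [2] to all $N$.

Section 2 is the entire proof. Beyond elementary calculus and linear algebra, it uses only Peano's existence theorem. It dispenses with the following parts of the earlier proofs:

- weak compactness of controls and existence of optimal controls;
- explicit formulas for $\sqrt E$ and its inverse;
- the case analysis according to the position of two points relative to the collision set;
- separate proofs of upper and lower semicontinuity, and the use of envelopes.

Section 3 is not needed for Theorem A. It settles the uniqueness question.

**Theorem B.** *Let $N\ge1$ and $0<T<\infty$. On $\mathbb R^N\times[0,T)$, let $w$ be a bounded continuous subsolution and $\bar w$ a bounded supersolution. If $w\le\bar w$ at $t=0$, then $w\le\bar w$ everywhere. In particular, $u$ is the only viscosity solution of (1) on any time interval.*

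**Credit for the ingredients.** Hopf–Lax formulas with a control distance are well known; see Dragoni [6] for vector fields satisfying Hörmander's condition. For distinct particles, the vector in Lemma 1 is a column of the known tridiagonal inverse of $E$; compare [4, 5]. Paths that slow down quadratically at a collision appear in [2] for $N=2$. Step 4 is the textbook verification argument [7, §10.3]. The simplification comes from moving one particle at a time and expressing the result as a bound on the control distance.

## 2. Proof of Theorem A

### Step 1. The control distance

Let $d(x,y)^2\in[0,\infty]$ be the infimum of the energies of paths of duration $1$ from $x$ to $y$. The rescaling $(\gamma(s/t),\,t^{-1}\alpha(s/t))$ shows that the infimum for duration $t>0$ is $d(x,y)^2/t$. Hence

$$u(x,t)=\inf_{z\in\mathbb R^N}\Big\{g(z)+\frac{d(x,z)^2}{2t}\Big\}. \tag{3}$$

Reversing time and the sign of the control shows that $d$ is symmetric.

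The triangle inequality also holds. Suppose $d(x,y)<a$ and $d(y,z)<b$. Go from $x$ to $y$ in time $a$ with energy less than $a$, and then to $z$ in time $b$ with energy less than $b$. This gives $d(x,z)^2/(a+b)<a+b$, so $d(x,z)<a+b$.

Finally, by Cauchy–Schwarz every path satisfies

$$|\gamma(s)-\gamma(0)|^2\le Ns\int_0^s|\alpha|^2. \tag{4}$$

In particular $|x-y|\le\sqrt N\,d(x,y)$.

### Step 2. Moving one particle

Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis.

**Lemma 1.** *Fix $i$, and suppose $x_j\ne x_i$ for all $j\ne i$. The other particles may coincide with one another. Let $\ell,r\in(0,\infty]$ be the distances from $x_i$ to the nearest particles on its left and right. Then there is $q\in\mathbb R^N$ with*

$$E(x)q=\mathbf e_i,\qquad |\sigma(x)q|^2\le1+\frac1{2\ell}+\frac1{2r}.$$

*Proof.* Let $f^-=\mathbf e_i-e^{-\ell}\mathbf e_m$, where $m$ labels a nearest particle on the left. If there is none, let $f^-=\mathbf e_i$. No particle lies strictly between $x_i-\ell$ and $x_i$, so

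$$(Ef^-)_j=\begin{cases}0,&x_j<x_i,\\ (1-e^{-2\ell})E_{ji},&x_j\ge x_i.\end{cases} \tag{5}$$

Define $f^+$ in the same way on the right, and set

$$q=\frac{f^-}{1-e^{-2\ell}}+\frac{f^+}{1-e^{-2r}}-\mathbf e_i .$$

Then $(Eq)_j=E_{ji}\,(\mathbf 1_{x_j\ge x_i}+\mathbf 1_{x_j\le x_i}-1)=\delta_{ij}$. Consequently

$$|\sigma q|^2=Eq\cdot q=q_i=1+\frac1{e^{2\ell}-1}+\frac1{e^{2r}-1}\le1+\frac1{2\ell}+\frac1{2r}.\qquad\square$$

**Lemma 2.** *For all $x,y\in\mathbb R^N$, we have $d(x,y)\le3N^2\big(|x-y|+|x-y|^{1/2}\big)$.*

*Proof.* First move particle $i$ from $a$ to $b=a+h$, where $h>0$, while the other particles stay at fixed positions outside the open interval $(a,b)$. Let its position be

$$\xi(s)=a+h\sin^2(\pi s/2),\qquad 0\le s\le1,$$

so that $\dot\xi^2=\pi^2(\xi-a)(b-\xi)$. Call the resulting curve $\gamma$.

For $0<s<1$, Lemma 1 applies at $\gamma(s)$, with $\ell\ge\xi-a$ and $r\ge b-\xi$. Keeping the labels of the neighbours fixed makes $q$ continuous in $s$. The control $\alpha=\dot\xi\,\sigma(\gamma)q$ satisfies $\sigma(\gamma)\alpha=\dot\xi\,\mathbf e_i=\dot\gamma$, and

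$$|\alpha|^2\le\pi^2(\xi-a)(b-\xi)\Big(1+\frac1{2(\xi-a)}+\frac1{2(b-\xi)}\Big)\le\pi^2\Big(\frac{h^2}4+\frac h2\Big).$$

So the endpoints of this move are at $d$-distance at most $3(h+\sqrt h)$. By symmetry the same holds for a move to the left.

Now go from $x$ to $y$ by changing one coordinate at a time, stopping whenever the moving particle meets another. This takes at most $N^2$ moves of the above kind, each with $h\le|x-y|$. The triangle inequality finishes the proof. $\square$

### Step 3. Continuity

By (3), $\inf g\le u(x,t)\le g(x)$. Put $M=\sup g-\inf g$. Since $g(z)+M\ge g(x)\ge u(x,t)$ for every $z$, truncating at $M$ does not change the infimum in (3):

$$u(x,t)=\inf_z\{g(z)+k(d(x,z),t)\},\qquad k(\rho,t)=\min\Big\{\frac{\rho^2}{2t},\,M\Big\}.$$

For $t\ge\tau>0$, the function $k$ is Lipschitz with constant $\sqrt{2M/\tau}$ in $\rho$ and $M/\tau$ in $t$. The triangle inequality therefore gives

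$$|u(x,t)-u(y,s)|\le\sqrt{2M/\tau}\;d(x,y)+(M/\tau)\,|t-s|\qquad(s,t\ge\tau).$$

With Lemma 2 this proves (2) for $|x-y|\le1$. For $|x-y|>1$, use that the left side of (2) is at most $M$.

It remains to treat $t=0$. By (4), a point $z$ with $|z-x|^2>2NMt$ contributes more than $g(x)$ in (3). Hence

$$\min_{|z-x|^2\le2NMt}g(z)\le u(x,t)\le g(x).$$

So $u(x,t)\to g(x_0)=u(x_0,0)$ as $(x,t)\to(x_0,0)$, and $u$ is continuous.

If $g$ is Lipschitz, then $|g(x)-g(z)|\le\Lambda\,d(x,z)$ with $\Lambda=\sqrt N\operatorname{Lip}g$. We may then use $k(\rho,t)=\min\{\rho^2/(2t),\Lambda\rho\}$ instead. Its Lipschitz constants are at most $2\Lambda$ in $\rho$ and $2\Lambda^2$ in $t$, for all $t>0$. This gives (2) with $\tau=0$.

### Step 4. The equation

Fix $(x,t)$ with $t>0$ and a $C^1$ function $\varphi$. Write $R=\varphi_t+H(\cdot,\nabla\varphi)$. For a path of duration $h<t$ starting at $x$, and any function $f$, set

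$$\Delta f=f(\gamma(h),t-h)-f(x,t)+\tfrac12\int_0^h|\alpha|^2 .$$

The definition of $u$ has two consequences.

- **Every such path has $\Delta u\ge0$.** Append an arbitrary path of duration $t-h$ and take the infimum.
- **Some such path has $\Delta u\le h^2$.** Take the initial part of a path whose cost is at most $u(x,t)+h^2$.

The chain rule and completing the square give

$$\Delta\varphi=\int_0^h\Big(\tfrac12\big|\alpha+\sigma\nabla\varphi\big|^2-R\Big)\,ds, \tag{6}$$

where $\sigma\nabla\varphi$ and $R$ are evaluated at $(\gamma(s),t-s)$.

Suppose $u-\varphi$ has a local maximum at $(x,t)$. Peano's theorem provides a path from $x$ with the constant control $\alpha=-\sigma(x)\nabla\varphi(x,t)$. Along it, as $h\to0$,

$$0\le\Delta u\le\Delta\varphi=-hR(x,t)+o(h).$$

Thus $R(x,t)\le0$.

Suppose $u-\varphi$ has a local minimum at $(x,t)$. For each $h$ choose a path with $\Delta u\le h^2$. Its energy is at most $2(M+h^2)$, so by (4) it stays within $O(\sqrt h)$ of $x$. Hence, as $h\to0$,

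$$h^2\ge\Delta u\ge\Delta\varphi\ge-hR(x,t)+o(h).$$

Thus $R(x,t)\ge0$. Theorem A is proved. $\blacksquare$

## 3. Global uniqueness

As noted in [1], doubling of variables gives uniqueness for solutions with Hölder exponent greater than $\frac12$, which (2) just misses. We instead make a subsolution Lipschitz by composing it with a map close to the identity. The coordinates used below are an $N$-particle analogue of the square-root substitution in [3].

A *chamber* is one of the $N!$ open convex sets on which the particles are distinct and have a fixed order.

**Lemma 3.** *There is $C=C(N)$ with the following property. For $0<\varepsilon<1$ there is a continuous map $\Phi:\mathbb R^N\to\mathbb R^N$, with $|\Phi(x)-x|\le C\varepsilon$, that maps each chamber diffeomorphically onto itself. For $x$ in a chamber, $p\in\mathbb R^N$ and $P=\Phi'(x)^{\mathsf T}p$, it satisfies*

$$H(x,P)\le(1+C\varepsilon)\,H(\Phi(x),p),\qquad |P|^2\le C\varepsilon^{-2}H(\Phi(x),p). \tag{7}$$

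*Proof.* We first work in the chamber $x_1<\dots<x_N$. All implied constants depend only on $N$.

*Coordinates.* For $k\ge2$ let $r_k=e^{-(x_k-x_{k-1})}$. Let $F$ be the matrix with rows

$$f_1=\mathbf e_1,\qquad f_k=\frac{\mathbf e_k-r_k\mathbf e_{k-1}}{\sqrt{1-r_k^2}}\quad(k\ge2).$$

By (5), $Ef_k\cdot f_j=\delta_{jk}$. Thus $FEF^{\mathsf T}=I$, and $2H(x,p)=|F^{-\mathsf T}p|^2$.

Define $z\in\mathbb R\times(0,\infty)^{N-1}$ by $x_1=z_1$ and $x_k-x_{k-1}=\log\cosh z_k$. Then

$$\sqrt{1-r_k^2}=\tanh z_k,\qquad \frac{1-r_k}{\sqrt{1-r_k^2}}=\tanh\frac{z_k}2 .$$

The Jacobian $J=\partial x/\partial z$ is lower triangular, with $J_{k1}=1$ and $J_{kj}=\tanh z_j$ for $2\le j\le k$. Hence $A:=FJ=I+K$, where $K$ is strictly lower triangular and

$$K_{kj}=\tanh(z_k/2)\,J_{kj}\qquad(j<k).$$

So $K$ is bounded and Lipschitz in $z$. Since $K$ is nilpotent, $A^{-1}$ is bounded too.

*The map.* In these coordinates define $\Phi$ by

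$$\tilde z_1=z_1,\qquad \tilde z_k=\sqrt{z_k^2+\varepsilon^2}-\varepsilon\quad(k\ge2).$$

A tilde denotes evaluation at $\Phi(x)$. This map is a diffeomorphism of the chamber. Since $|\tilde z_k-z_k|\le\varepsilon$, we have $\Phi(x)-x=O(\varepsilon)$ and $\tilde K-K=O(\varepsilon)$.

The matrix $D=\partial\tilde z/\partial z$ is diagonal, with $D_1=1$ and $D_k=z_k/\sqrt{z_k^2+\varepsilon^2}\in(0,1)$ for $k\ge2$. For these $k$,

$$(1-D_k)z_k\le\varepsilon,\qquad D_k\le\varepsilon^{-1}\min\{1,z_k\}\le2\varepsilon^{-1}\tanh z_k. \tag{8}$$

We have $0\le K_{kj}\le z_k$ for $k\ge2$, and also $K_{kj}\le z_j$ for $j\ge2$. So the first bound in (8) gives

$$\tilde AD-DA=(\tilde K-K)D-K(I-D)+(I-D)K=O(\varepsilon).$$

Therefore $\|\tilde ADA^{-1}\|\le1+O(\varepsilon)$.

The rows of $DJ^{-1}$ are $\mathbf e_1$ and $(D_k/\tanh z_k)(\mathbf e_k-\mathbf e_{k-1})$. So the second bound in (8) gives $\|\tilde ADJ^{-1}\|=O(\varepsilon^{-1})$.

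Now put $\eta=\tilde F^{-\mathsf T}p$, so that $|\eta|^2=2H(\Phi(x),p)$. Since $\Phi'=\tilde JDJ^{-1}$,

$$P=(\tilde ADJ^{-1})^{\mathsf T}\eta,\qquad F^{-\mathsf T}P=(\tilde ADA^{-1})^{\mathsf T}\eta .$$

The two norm bounds now give (7).

*Extension.* The map $\Phi$ fixes the leftmost particle and changes each consecutive gap by a continuous rule that sends $0$ to $0$. It therefore extends continuously to the closed chamber, and coincident particles remain coincident. Define it on the other closed chambers by relabelling the particles. These definitions agree on overlaps, and (7) persists because $H$ is invariant under relabelling. $\square$

The remaining arguments are standard for convex Hamiltonians [8, Chapter II]. The convex combination with a strict subsolution follows Ishii [9].

We use two elementary facts about a continuous function $W$ on an open convex set.

**(a)** If $W$ is differentiable at $X$, then $W-\varphi$ has a local maximum at $X$ for some $C^1$ function $\varphi$ with the same derivative there [7, §10.1.2].

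**(b)** If $|\varphi'|\le c$ at every local maximum of $W-\varphi$, for all $\varphi\in C^1$, then $W$ is $c$-Lipschitz.

To see (b), maximize $W(X)-\lambda|X-Y|$ over a small closed ball centred at $Y$. For large $\lambda>c$, chosen locally uniformly in $Y$, the maximum cannot lie on the boundary or at an interior point $X\ne Y$. So $W$ is locally Lipschitz. By (a) and Rademacher's theorem, $|W'|\le c$ a.e., which gives (b).

**Lemma 4.** *Let $w$ be a bounded continuous subsolution, and let $B\subset\mathbb R^N\times(0,T)$ be a closed ball. Then $w$ is a uniform limit on $B$ of smooth functions $\psi$ satisfying $\psi_t+H(x,\nabla\psi)\le0$ on $B$.*

*Proof.* We approximate three times.

*In time.* Choose an open interval $I$ and a compact interval $I'\subset(0,T)$ with $B\subset\mathbb R^N\times I$ and $\bar I\subset\operatorname{int}I'$. Put

$$w^L(x,t)=\max_{s\in I'}\{w(x,s)-L|t-s|\}\qquad(t\in I).$$

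This function is bounded, continuous and $L$-Lipschitz in $t$. A maximizer satisfies $|s-t|\le2\|w\|_\infty/L$. So $w^L\to w$ uniformly on $B$, and for large $L$ all maximizers are interior to $I'$.

Suppose $w^L-\varphi$ has a local maximum at $(x,t)$, with maximizer $s$. Then $w(\cdot,\cdot+s-t)-\varphi$ also has a local maximum there. As $H$ does not depend on time, $w^L$ is a subsolution. We may thus assume that $w$ is $L$-Lipschitz in $t$ on $\mathbb R^N\times I$.

*In space.* Take $\Phi$ and $C$ from Lemma 3, and set

$$\mu=(1+C\varepsilon)^{-1},\qquad W(x,t)=\mu\,w(\Phi(x),t).$$

Then $W$ is continuous, and $W\to w$ uniformly on $B$ as $\varepsilon\to0$.

Suppose $W-\varphi$ has a local maximum at $(x,t)$, with $x$ in a chamber. Then $\mu^{-1}\varphi(\Phi^{-1}(\cdot),\cdot)$ is a test function for $w$ at $(\Phi(x),t)$. Its space and time derivatives $p,b$ at that point satisfy $|b|\le L$ and $H(\Phi(x),p)\le-b\le L$. At $(x,t)$ we have $\nabla\varphi=\mu\Phi'(x)^{\mathsf T}p$ and $\varphi_t=\mu b$. So (7) gives

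$$|\varphi_t|\le L,\qquad|\nabla\varphi|^2\le C\varepsilon^{-2}L,\qquad \varphi_t+H(x,\nabla\varphi)\le\mu\big(b+H(\Phi(x),p)\big)\le0.$$

By (b), $W$ is Lipschitz on the product of each chamber with $I$. Being continuous, it is Lipschitz on all of $\mathbb R^N\times I$. The collision set has measure zero, so (a) gives $W_t+H(x,\nabla W)\le0$ a.e.

*Mollification.* Let $W^\delta$ be a standard mollification of $W$ at scale $\delta$. The Hamiltonian is convex in $p$, the matrix $E$ is Lipschitz, and $\nabla W$ is bounded. Jensen's inequality therefore gives

$$W^\delta_t+H(x,\nabla W^\delta)\le c\delta\quad\text{on }B$$

for small $\delta$, with $c$ independent of $\delta$. The functions $\psi=W^\delta-c\delta t$ satisfy the required inequality and converge to $W$ uniformly on $B$. $\square$

**Proof of Theorem B.** Suppose $w>\bar w$ at some point. The negative function

$$\chi(x,t)=-\sqrt{1+|x|^2}-Nt-\frac1{T-t}$$

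satisfies $\chi_t+H(x,\nabla\chi)\le-N/2$.

For $0<\theta<1$, the function $G=(1-\theta)w+\theta\chi-\bar w$ is upper semicontinuous, and tends to $-\infty$ as $|x|\to\infty$ or $t\to T$. So it attains its maximum at some $X_0=(x_0,t_0)$. At $t=0$ we have $G\le\theta\|w\|_\infty$. At the given point, $G\to w-\bar w>0$ as $\theta\to0$. We can therefore fix $\theta$ so small that $t_0>0$.

Replace $\chi(X)$ by $\chi(X)-|X-X_0|^2$. The maximum of $G$ at $X_0$ becomes strict, and $\chi_t+H(x,\nabla\chi)<0$ still holds on a small closed ball $B$ centred at $X_0$.

Take $\psi$ from Lemma 4 and put $\varphi=(1-\theta)\psi+\theta\chi$. If $\psi$ is close enough to $w$ on $B$, then $\bar w-\varphi$ attains its minimum over $B$ at an interior point. By convexity, $\varphi_t+H(x,\nabla\varphi)<0$ there. This contradicts the supersolution property of $\bar w$. $\blacksquare$

**Remark.** Continuity of $w$ in Theorem B cannot be weakened to upper semicontinuity. Take $N=2$ and $g=-\min\{1,|x_1-x_2|\}$. Let $w=0$ where $x_1=x_2$, and $w=u$ elsewhere. Since $u\le0$, the function $w$ is upper semicontinuous, and $w(\cdot,0)=g$.

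A test function touching $w$ from above on the diagonal has $\varphi_t=0$ and $\varphi_{x_1}+\varphi_{x_2}=0$, so $H(x,\nabla\varphi)=0$ there. Thus $w$ is a subsolution. However, (3) and Lemma 2 give $u(0,t)<0=w(0,t)$ for large $t$. The lower envelope of $w$ is $u$, so $w$ is a second *discontinuous* viscosity solution in the sense of [1].
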